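\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar{\partial}}
\newcommand{\bz}{\bar{z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
\textbf{\Large Global $AdS_4$ String Solutions\\
for Null Hexagonal Wilson Loops in $R^{1,2}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We construct real spacelike minimal surfaces in Lorentzian $AdS_4$
which end on null polygons and lie in no $AdS_3$ subspace. For the
hexagon we prove that the Pohlmeyer reduced system has a regular
solution for every position of the zeros of its two polynomials, as
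conjectured by Dorn. The resulting surfaces span every null hexagon
in $R^{1,2}$ whose non-adjacent cusps are spacelike separated. They
also span an open family of hexagons with two timelike diagonals.
Some hexagons bound two inequivalent surfaces, so the expected
one-to-one correspondence between zeros and cross ratios fails.
For every even number of cusps we prove that the contour closes, and
we obtain solutions near the $AdS_3$ locus.
\end{abstract}
\vspace{1cm}

\newpage
\section{Introduction}

Planar gluon amplitudes of $\mathcal{N}=4$ super Yang-Mills theory are
computed at strong coupling by minimal surfaces in $AdS$ space which
end on null polygons \cite{AM}. For surfaces in $AdS_3$, Alday and
Maldacena \cite{FAM} reduced the problem to a generalized Sinh-Gordon
equation containing one polynomial, and located the cusps by means of
the Stokes phenomenon.

Ryang \cite{Ry} rewrote their asymptotic solution in the Poincar\'e
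coordinates of $AdS_4$. He found that the Stokes relations close the
hexagonal and octagonal contours in $R^{1,2}$, and that the projected
hexagon is tangent to the unit circle. These contours are special,
because they lie on the hyperboloid $-x_0^2+x_1^2+x_2^2=1$. A null
hexagon in $R^{1,2}$ has two independent cross ratios, and those of
ref.~\cite{Ry} occupy a single point of this moduli space.

To leave the hyperboloid one needs the full reduced system in $AdS_4$,
a real form of the $B_2$ affine Toda system \cite{Do,JJ,BG}. Dorn
\cite{Do} wrote it in terms of two holomorphic functions $v_\pm$. He
conjectured that monic polynomials $v_\pm$ of degree $n-2$ produce
surfaces ending on null $2n$-gons, and that the relative positions of
their zeros are in one-to-one correspondence with the cross ratios.
The Stokes data and the area have been analyzed by integrability
\cite{AGM,AMSV}, with the existence of the surface taken as an input.

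On the mathematical side, the correspondence between polynomials and
polygons has been proved in $AdS_3$ \cite{Ta}. Polygonal surfaces have
also been constructed in the space $H^{2,2}$ \cite{TW}, and the Plateau
problem has been solved in $H^{2,q}$ \cite{LTW}. In all these cases
the normal bundle is negative definite and the equations obey a
maximum principle. In Lorentzian $AdS_4$ the normal bundle has
signature $(1,1)$ and the Toda potential changes sign. We know of no
earlier proof that Dorn's system has a regular solution for all
polynomials of some positive degree.

We will prove three results. In section 2 we show for every $n$ that a
regular solution ends on a closed null $2n$-gon, and that solutions
exist near the $AdS_3$ locus. This makes rigorous the asymptotic
picture of refs.~\cite{Do,AGM}. In section 3 we solve the hexagonal
case for all $v_\pm$. The key observation is that, along the line
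through the two zeros, the conformal factor is the normal derivative
of a positive solution of a linear equation. In section 4 we determine
a large set of hexagons which are spanned by these surfaces. It
contains all hexagons with spacelike diagonals and an open family with
two timelike diagonals. We also show there that the one-to-one part of
the conjecture is false.

The maximum principle, the Hopf lemma, the Harnack inequality and
interior elliptic estimates are used in their standard forms \cite{GT}.

\section{Asymptotic string solutions for null polygonal Wilson loops
in $AdS_4$}

We describe $AdS_4\subset R^{2,3}$ by
$Y\cdot Y=-Y_{-1}^2-Y_0^2+Y_1^2+Y_2^2+Y_3^2=-1$. The Poincar\'e
coordinates are $1/r=Y_{-1}+Y_3=-I\cdot Y$ and $x_\mu=rY_\mu$
$(\mu=0,1,2)$, where $I$ is a fixed null vector. A point $x$ of
$R^{1,2}$ is a null ray $X$ with $I\cdot X<0$, and
$-2X\cdot X'=(I\cdot X)(I\cdot X')(x-x')^2$.

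Let $v_\pm(z)$ be monic polynomials of degree $N=n-2\ge1$, and put
$c=v_+\bar v_-$. Up to normalization, the system of ref.~\cite{Do} is
\begin{equation}
\pa\bpa\phi=e^{\phi+\bar\phi}-c\,e^{-2\phi},\qquad \phi=\al+i\beta,
\label{eq}
\end{equation}
with the boundary conditions
\begin{equation}
u\equiv\al-\tfrac14\log|c|\to0,\qquad
\theta\equiv\arg c-2\beta\to0\qquad(z\to\infty).
\label{bc}
\end{equation}
Here $\arg c$ is the branch which vanishes at infinity. By a solution
we mean a function $\phi$ which is smooth on the whole plane and obeys
(\ref{eq}) and (\ref{bc}).

For every real $\vt$, equation (\ref{eq}) is the integrability
condition of the linear problem
\begin{align}
\pa\bpa Y&=2e^{2\al}Y,\nonumber\\
\pa^2Y&=2\pa\al\,\pa Y+e^{-2i\vt}\left(v_+e^{-i\beta}n_+
+v_-e^{i\beta}n_-\right),\label{lin}\\
\pa n_\pm&=\mp i\pa\beta\,n_\pm
+e^{-2i\vt}e^{-2\al}v_\mp e^{\pm i\beta}\,\bpa Y.\nonumber
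\end{align}
The vectors $n_\pm$ are real null normals with $n_+\cdot n_-=-2$, and
$\pa Y\cdot\pa Y=0$, $\pa Y\cdot\bpa Y=2e^{2\al}$. A solution thus
gives a spacelike minimal immersion $Y$ of the plane, unique up to
$O(2,3)$ for each $\vt$. Its metric $4e^{2\al}|dz|^2$ is complete by
(\ref{bc}).

We introduce the flat coordinate $dW=2\sqrt2\,(v_+v_-)^{1/4}dz$. Away
from the zeros of $v_\pm$ the equations become
\begin{equation}
\Delta_Wu=\tfrac12\left(e^{2u}-e^{-2u}\cos\theta\right),\qquad
\Delta_W\theta=e^{-2u}\sin\theta,\qquad \Delta_WY=e^{2u}Y.
\label{flat}
\end{equation}
A flat disc means a Euclidean disc in this coordinate. We put
$\cE=|u|+|\theta|+|\nabla_Wu|+|\nabla_W\theta|$.

\begin{lemma}\label{dec}
If $|u|\le C_1$ and $|\theta|\le\pi/2$ on a flat disc of radius
$R\ge1$, then $\cE\le Ce^{-\gamma R}$ at its center. The constants
$C,\gamma>0$ depend only on $C_1$.
\end{lemma}

\begin{proof}
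We have $\Delta_W\theta=q_1\theta$ and $\Delta_Wu=q_2u+O(\theta^2)$,
where $q_1=e^{-2u}\sin\theta/\theta$ and $q_2=\sinh2u/u$ have positive
lower bounds. Comparison with a multiple of the Bessel function
$I_0(\kappa|W-W_0|)$, for small $\kappa$, makes $\theta$ exponentially
small on the disc of radius $R/2$. The same comparison on that disc,
with a constant added to absorb $O(\theta^2)$, makes $u$ exponentially
small on the disc of radius $R/4$. Interior estimates bound the
gradients.
\end{proof}

On the universal cover of a neighborhood of infinity, $W$ is
asymptotic to a positive multiple of $z^{n/2}$, and Lemma \ref{dec}
gives $\cE=O(e^{-\gamma|W|})$ for some $\gamma>0$. For integer $k$ we
define
\begin{equation}
\vt_k=\vt+\frac{k\pi}{2},\qquad \sigma_k=\re(e^{-i\vt_k}W),\qquad
Q_k=\{\vt_k\le\arg W\le\vt_{k+1}\}.
\end{equation}

In the coordinate $w=e^{-i\vt}W$, and with the rescaled normals
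$m_\pm=\lambda^{\pm1}n_\pm$ where $\lambda$ is real and
$\lambda^2=|v_+/v_-|$, the last two equations of (\ref{lin}) read
\begin{align}
\pa_w^2Y&=2\pa_wu\,\pa_wY+\tfrac18\left(e^{i\theta/2}m_+
+e^{-i\theta/2}m_-\right),\nonumber\\
\pa_wm_\pm&=\pm\tfrac i2\pa_w\theta\,m_\pm
+e^{-2u\mp i\theta/2}\,\bpa_{\bar w}Y.
\end{align}
Let $\pa_k$ be the derivative in the unit direction $e^{i\vt_k}$ of the
$W$ plane. We use the moving basis
\begin{equation}
e_k=\tfrac12Y+\tfrac{(-1)^k}{4}(m_++m_-)+e^{-u}\pa_kY,\qquad
M=\tfrac12(m_+-m_-),
\label{bas}
\end{equation}
with $e_{k+4}=e_k$. Its only nonzero products are
$e_k\cdot e_{k+2}=-1$ and $M\cdot M=1$, and it satisfies
\begin{equation}
Y=\tfrac12(e_0+e_1+e_2+e_3),\qquad de_k=e_k\,d\sigma_k+O(\cE),\qquad
dM=O(\cE).
\label{mov}
\end{equation}
The error terms are combinations of basis vectors with coefficients
$O(\cE)$. The second term of $e_k$ is half the unit vector along the
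normal part of $\pa_k^2Y$. Hence $e_k$ depends only on the surface and
on the direction $\vt_k$.

We write $\|X\|$ for the Euclidean norm of the components of a constant
vector or bivector in this basis. It depends on the point, and
$|X\cdot X'|\le\|X\|\,\|X'\|$. By (\ref{mov}), along a path with flat
arc length $\tau$ the norm grows at most by the factors
\begin{equation}
\exp\!\int\!\left(\max(|\dot\sigma_0|,|\dot\sigma_1|)+C\cE\right)d\tau,
\qquad
\exp\!\int\!\left(|\dot\sigma_0|+|\dot\sigma_1|+C\cE\right)d\tau
\label{gro}
\end{equation}
for vectors and for bivectors respectively.

We now construct the small solutions of refs.~\cite{FAM,AGM} by the
standard argument for integrable perturbations, used for related
problems in refs.~\cite{DW,TW}. A $k$-path is a path whose direction
stays within $\pi/4$ of $\vt_k$, and which ends as a ray of direction
$\vt_k$ with $\arg W\to\vt_k$. Along it the components $\xi$ of
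$e^{\sigma_k}X$ obey $\dot\xi=\Lambda\xi+O(\cE)\xi$. The matrix
$\Lambda$ is diagonal with entries $\dot\sigma_k-\dot\sigma_j\ge0$ and
$\dot\sigma_k>0$, and it annihilates $e_k$. Iteration of the Volterra
equation
$\xi(\tau)=e_k-\int_\tau^\infty e^{-\int_\tau^{\tau'}\Lambda}
\,O(\cE)\,\xi\,d\tau'$
produces a constant vector $X_k$ with
\begin{equation}
\|e^{\sigma_k}X_k-e_k\|\le\exp\Big(C\int\cE\,d\tau\Big)-1,
\label{small}
\end{equation}
where the integral runs over the remaining part of the path.

On the final ray $\Lambda$ is positive on the other four basis
vectors, so only one solution tends to $e_k$. Two parallel rays are
joined by transverse segments of fixed length, on which $\sigma_k$ is
constant and $\cE\to0$. Therefore $X_k$ is independent of the path.

A distant point with $|\arg W-\vt_k|\le\pi$ is the start of a $k$-path
on which $|W(\tau)|\ge\kappa(|W(0)|+\tau)$ for a fixed $\kappa>0$. If
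the angle is at most $3\pi/4$ we go straight in the direction $\vt_k$.
Otherwise we first move in the direction $\vt_k\pm\pi/4$ until the
angle is $\pi/2$. So the left side of (\ref{small}) tends to zero
uniformly in this sector.

\begin{theorem}\label{T1}
For every solution and every $\vt$ the vectors $X_k$ satisfy
\begin{equation}
X_k\cdot X_k=X_k\cdot X_{k+1}=0,\qquad X_k\cdot X_{k+2}=-1,
\label{gram}
\end{equation}
and $X_{k+2n}$ is a positive multiple of $X_k$. Uniformly as
$W\to\infty$ in $Q_k$,
\begin{equation}
Y=\frac12\sum_{j=k-1}^{k+2}(1+o(1))\,e^{\sigma_j}X_j+o(1)\,M_k,
\label{exp}
\end{equation}
where $M_k$ is a constant unit vector orthogonal to these four $X_j$.
The surface therefore ends on the closed null $2n$-gon with cusps
$X_k$. If $v_+\ne v_-$ the cusps span $R^{2,3}$. A solution exists
whenever $v_+$ and $v_-$ are both close enough to one monic polynomial
$p$.
\end{theorem}

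\begin{proof}
In $Q_k$ the four vectors $e^{\sigma_j}X_j$ have components
$e_j+o(1)$. Since $\sigma_k,\sigma_{k+1}\ge0$ there and
$\sigma_{k+2}=-\sigma_k$, taking products gives (\ref{gram}). The unit
normal $M_k$ has components $\pm M+o(1)$, and (\ref{exp}) follows from
(\ref{mov}). One turn in the $z$ plane sends $W$ to $e^{i\pi n}W$ plus
a constant, which gives the periodicity. By (\ref{exp}), the limit
points of $2Y/(e^{\sigma_k}+e^{\sigma_{k+1}})$ in $Q_k$ fill exactly
the segment from $X_k$ to $X_{k+1}$.

For a constant vector $A$, the function $A\cdot Y$ solves
$\pa\bpa f=2e^{2\al}f$. The maximum principle and (\ref{exp}) give
\begin{equation}
A\cdot X_j\ge0\ \text{ for all }j\quad\Longrightarrow\quad
A\cdot Y\ge0.
\label{pos}
\end{equation}
If every $A\cdot X_j$ is positive, then $A\cdot Y$ is positive and
tends to infinity.

Suppose that $A\ne0$ is orthogonal to all cusps. Then $A\cdot Y=0$, so
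the real and imaginary parts of the normal part of $\pa^2Y$ are
linearly dependent. This means $\im(ce^{-2i\beta})=0$. Hence $\beta$ is
harmonic and vanishes, $v_+/v_-$ is real, and $v_+=v_-$.

For the existence we put $h=(1+|z|^2)^{1/2}$ and
$\al=\frac N2\log h+a$. Let $\cB$ be the Banach space of continuous
pairs $(a,\beta)$ with norm $\sup h^{1/2}(|a|+|\beta|)$. With
$\Delta=4\pa\bpa$, equation (\ref{eq}) is
\begin{align}
(16h^N-\Delta)a&=16h^Na-4h^Ne^{2a}
+4h^{-N}e^{-2a}\re(ce^{-2i\beta})+\tfrac N2\Delta\log h,\nonumber\\
(8h^N-\Delta)\beta&=8h^N\beta+4h^{-N}e^{-2a}\im(ce^{-2i\beta}).
\label{fix}
\end{align}
We have $c=h^{2N}(1+O(1/h))$, and the leading linear terms on the right
cancel. So the right sides are $O(h^{N-1})$ on bounded sets of $\cB$.
Since $(8h^N-\Delta)h^{-1}\ge7h^{N-1}$, inverting the operators on the
left gives functions which are $O(1/h)$ and locally bounded in $C^1$.
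Thus (\ref{fix}) is a fixed point equation $(a,\beta)=K(a,\beta)$ with
$K$ compact. The map $K$ is smooth, also in the coefficients of
$v_\pm$, and its fixed points are solutions.

For $v_\pm=p$ and $\beta=0$ we recover
$\pa\bpa\al=e^{2\al}-|p|^2e^{-2\al}$. This equation has an entire
solution with $u$ exponentially small at infinity
\cite[section 3.2]{Ta}, and it is unique by the maximum principle. The
linearized equations at this solution are
\begin{equation}
\left(\Delta-8e^{2\al}-8|p|^2e^{-2\al}\right)\delta a=0,\qquad
\left(\Delta-8|p|^2e^{-2\al}\right)\delta\beta=0.
\label{jac}
\end{equation}
They have no nonzero decaying solution. So $1-DK$ is invertible and the
implicit function theorem applies.
\end{proof}

The contours of ref.~\cite{Ry} lie in the hyperplane $Y_3=0$. For
$v_+\ne v_-$ the contours of Theorem \ref{T1} are not conformally
equivalent to any of them.

\section{Global string solutions for the hexagonal Wilson loop}

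We take $n=3$. After a translation and a rotation of $z$, which only
shift $\vt$, we have
\begin{equation}
v_\pm=z\mp\ep,\qquad c=|z|^2-\ep^2+2i\ep y,\qquad y=\im z,\quad \ep\ge0.
\end{equation}
Let $H$ be the upper half plane and $S$ the segment $[-\ep,\ep]$. In
$H$ the function $\arg c$ is harmonic with values in $[0,\pi)$. We call
a solution \emph{symmetric} if
\begin{equation}
\phi(\bz)=\overline{\phi(z)},\qquad\phi(-\bz)=\phi(z),\qquad
0\le\theta\le\arg c\ \text{ in }H.
\label{sym}
\end{equation}
Then $\theta$ is smooth outside $S$, odd in $y$, and $|\theta|<\pi$
there. On $S$ we have $\cos\theta=-1$, which is the wrong sign for a
lower bound on $\al$ by the maximum principle.

\begin{theorem}\label{T2}
For every $\ep_*>0$ there is a compact connected set
$\cC\subset[0,\ep_*]\times\cB$ of symmetric solutions which contains
the $AdS_3$ solution at $\ep=0$ and a solution with $\ep=\ep_*$. In
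particular a solution exists for every pair of monic linear
polynomials.
\end{theorem}

We begin with estimates outside $S$. We use the Keller-Osserman bound
\cite{KO}: if $\Delta\Phi\ge e^{2\Phi}/C_1$ at all points of a disc of
radius $R$ where $\Phi\ge C_1$, then $\Phi\le C(R,C_1)$ at the center.
Let $d$ be the flat distance to $S$.

\begin{lemma}\label{ext}
Every symmetric solution has the following properties, with constants
independent of the solution.

(i) $u\le C$ at flat distance at least $1$ from $\pm\ep$. For bounded
$\ep$, $\al$ is bounded above on bounded sets.

(ii) If $|\theta|\le\theta_0<\pi$ on a flat disc of radius $R$ disjoint
from $S$, then $u\ge-C(R,\theta_0)$ at its center.

(iii) There are absolute constants $d_0,C,\gamma$ such that
$\cE\le Ce^{-\gamma d}$ for $d\ge d_0$.
\end{lemma}

\begin{proof}
Part (i) follows from $\Delta_Wu\ge\sinh2u$ and
$\Delta\al\ge4e^{2\al}-4|c|e^{-2\al}$.

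For (ii) we put $\Phi=-u-\log\cos(\theta/2)$. The function
$-\log\cos(\theta/2)$ is convex, and
$\cos\theta+\tan(\theta/2)\sin\theta=1$. So (\ref{flat}) gives
$\Delta_W\Phi\ge-\sinh2u$. Since $\Phi+u$ is bounded in terms of
$\theta_0$, the Keller-Osserman bound applies to $\Phi$.

For (iii), note that $e^{-2u}\ge q_0>0$ on $\{d\ge1\}$ by (i). Choose
$R$ so large that the first Dirichlet eigenvalue of the disc of radius
$R$ satisfies $\lambda_1<2q_0/\pi$. Normalize the eigenfunction $\psi$
to be $1$ at the center. On a closed flat disc of this radius in
$\{d\ge1\}$ the function $\chi=\pi-|\theta|$ is positive. Let $\delta$
be the largest number with $\chi\ge\delta\psi$.

Suppose that $\delta\le\pi/2$. At a point of contact $\chi\le\pi/2$, so
$\chi$ is smooth there and
\[
-\Delta_W\chi=e^{-2u}\sin\chi\ge\frac{2q_0}{\pi}\chi>\lambda_1\chi
=-\Delta_W(\delta\psi).
\]
This is impossible at a minimum of $\chi-\delta\psi$. Hence
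$|\theta|<\pi/2$ for $d\ge R+1$. By (ii), $u$ is bounded below for
$d\ge R+2$, and Lemma \ref{dec} gives (iii).
\end{proof}

Next we examine the symmetries of the surface. We fix the integration
constant in $W$ by $W=\frac{4\sqrt2}{3}z^{3/2}(1+O(z^{-2}))$. Then
$W(\bz)=\overline{W(z)}$ and $W(e^{i\pi}z)=e^{3\pi i/2}W(z)$, so that
$X_{k+6}=X_k$. Following ref.~\cite{AGM} we use the invariants
\begin{equation}
b_k=-X_k\cdot X_{k+3},\qquad b_{k+3}=b_k.
\end{equation}
By (\ref{sym}), each of the following substitutions preserves the
linear problem (\ref{lin}), and is therefore realized by an element of
$O(2,3)$:
\begin{equation}
\begin{array}{llll}
\text{any }\vt: & JY(z)=Y(-z), & Jn_\pm(z)=-n_\mp(-z), & JX_k=X_{k+3},\\
\vt=0: & PY(z)=Y(\bz), & Pn_\pm(z)=n_\pm(\bz), & PX_k=X_{-k},\\
\vt=\pi/4: & P'Y(z)=Y(\bz), & P'n_\pm(z)=-n_\pm(\bz), & P'X_k=X_{-1-k}.
\end{array}
\label{iso}
\end{equation}
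The last column holds because $e_k$ depends only on the surface and on
the direction $\vt_k$.

The fixed space of $J$ is the plane spanned by $Y(0)$ and
$n_+(0)-n_-(0)$. It contains the three vectors $X_k+X_{k+3}$. Their
Gram matrix has diagonal entries $-2b_k$ and off-diagonal entries $-2$,
and it must be singular. Thus
\begin{equation}
b_0b_1b_2=b_0+b_1+b_2-2.
\label{cub}
\end{equation}
For $\ep=0$ the vector $n_+-n_-$ is constant and orthogonal to the
surface. The Gram matrix then has rank one, and $b_0=b_1=b_2=1$.

For $\vt=0$ the map $P$ fixes four vectors of the frame at each real
$z$ and reverses $\pa_yY$. So it is the reflection along a constant
unit spacelike vector $T$. The function $f=T\cdot Y$ satisfies
\begin{equation}
f=0,\qquad \pa_yY=2e^{\al}T,\qquad\pa_yf=2e^{\al}\qquad
\text{on the real axis}.
\label{axis}
\end{equation}

\begin{lemma}\label{odd}
For $\vt=0$ we have $b_1=b_2=1$, and $f\ge0$ in $H$.
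\end{lemma}

\begin{proof}
Since $P$ fixes $X_0$ and $X_3$, they are orthogonal to $T$. Far out on
the positive real axis $\sigma_1=0$ and $T=(e_1-e_3)/\sqrt2$, so
(\ref{small}) gives $T\cdot X_1=1/\sqrt2$. Applying $P$ and $J$, with
$JT=-T$, we find
\[
T\cdot X_1=T\cdot X_2=-T\cdot X_4=-T\cdot X_5=1/\sqrt2.
\]
Hence $X_1-X_5=X_2-X_4=\sqrt2\,T$. The products of this relation with
$X_1$ and $X_2$ give $b_1=b_2=1$.

Near infinity, $H$ is covered by $Q_0,Q_1,Q_2$. We insert these
products in (\ref{exp}). In $Q_1$ no negative term appears. In $Q_0$
the only negative term is proportional to $e^{-\sigma_1}$, and it is
balanced by the term $e^{\sigma_1}$, where $\sigma_1\ge0$. The same
holds in $Q_2$ with $\sigma_2$. So $\liminf f\ge0$ at infinity in $H$,
and the maximum principle gives $f\ge0$.
\end{proof}

\begin{lemma}\label{apr}
The symmetric solutions with $\ep\le\ep_*$ form a bounded set in $\cB$.
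\end{lemma}

\begin{proof}
Choose $R_0$ such that $d\ge d_0$ for $|z|\ge R_0-1$ and all
$\ep\le\ep_*$. In that region Lemma \ref{ext}(iii) gives
$|a|+|\beta|\le C/h$. We also have $|\beta|\le\pi/2$ everywhere, and
$\al\le C$ on the disc $|z|\le R_0$. It remains to bound $\al$ from
below on the disc.

Suppose that $\al\to-\infty$ along a sequence of solutions and of
points converging to $z_*$. We may assume that $\ep$ converges. If
$z_*$ is not real, then near $z_*$ we have $|c|\ge\kappa>0$ and
$|\theta|\le|\arg c|\le\theta_0<\pi$. This contradicts
Lemma \ref{ext}(ii). So $z_*$ is real, with $|z_*|\le R_0-1$.

Take $\vt=0$ and bring the frame at $z=R_0$ to a standard position, so
that $T$ is fixed. The coefficients of (\ref{lin}) are bounded on the
circle $|z|=R_0$, hence so is $Y$. Each component of $Y$ solves
$\Delta Y=8e^{2\al}Y$ with a bounded nonnegative potential. Therefore
$Y$ is bounded in the disc, and locally bounded in $C^{1,1/2}$. Because
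$2e^{2\al}=\pa Y\cdot\bpa Y$, it is also locally bounded in
$C^{2,1/2}$. After passing to a subsequence, $Y$ converges locally in
$C^2$ and $e^{2\al}$ converges locally uniformly.

The limit of $f$ is nonnegative in the upper half disc by
Lemma \ref{odd}, and it vanishes on the diameter. It solves
$\Delta f=qf$ with bounded $q\ge0$. It is not identically zero, since
(\ref{axis}) gives $\pa_yf>0$ at $z=R_0-1$. The Hopf lemma now gives
$\pa_yf(z_*)>0$. By (\ref{axis}) the limit of $e^{\al}$ at $z_*$ is
positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We restrict (\ref{fix}) to the closed subspace of $\cB$ defined by the
first two conditions in (\ref{sym}). In $H$ we replace
$\im(ce^{-2i\beta})=|c|\sin\theta$ by $|c|F(\theta)$, where
\[
F(\theta)=-1\ \ (\theta\le-\tfrac\pi2),\qquad
F(\theta)=\sin\theta\ \ (-\tfrac\pi2\le\theta\le\pi),\qquad
F(\theta)=0\ \ (\theta\ge\pi),
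\]
and we extend it as an odd function of $y$. The expression
$|c|F(\arg c-2\beta)$ is continuous in $(c,\beta)$ for $\im c\ge0$. On
bounded sets of $\cB$ the replacement changes nothing for large $|z|$.
The modified map $K$ is therefore continuous and compact in
$(\ep,a,\beta)$.

A fixed point satisfies
$\Delta\theta=-2\Delta\beta=8|c|e^{-2\al}F(\theta)$ in $H$, and
$\beta$ vanishes on the real axis and at infinity. The function
$\theta$ is superharmonic where it is negative, and its lower limits on
the boundary are nonnegative. Hence $\theta\ge0$. Then $\beta$ is
superharmonic, so $\beta\ge0$ and $\theta\le\arg c$. Thus the
replacement is inactive, and every fixed point is a symmetric solution.

By Lemma \ref{apr} the fixed points with $\ep\le\ep_*$ are bounded. For
$\ep=0$ we have $\theta=\beta=0$, so there is exactly one. Its index is
$\pm1$ by (\ref{jac}). The Leray-Schauder continuation theorem
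\cite{LS} states that a compact homotopy with a bounded set of fixed
points and nonzero degree has a connected set of fixed points meeting
both ends of the parameter interval. Its closure is the set $\cC$.
\end{proof}

\section{Asymptotic behavior for widely separated zeros and the
hexagons in $R^{1,2}$}

A null hexagon with cusps $x_0,\dots,x_5$ in $R^{1,2}$ is called
\emph{alternating} if $x_{k,k+2}^2>0$ for all $k$, where
$x_{jk}=x_j-x_k$ and indices are taken modulo $6$. Consecutive edges
then point in opposite time directions, as in a $3\to3$ process with
alternately incoming and outgoing gluons. There are unique lifts $X_k$
with $I\cdot X_k<0$ which satisfy (\ref{gram}), and for them
\begin{equation}
b_k=x_{k,k+3}^2\left(\frac{x_{k+2,k+4}^2\,x_{k+5,k+1}^2}
{x_{k,k+2}^2\,x_{k+4,k}^2\,x_{k+1,k+3}^2\,x_{k+3,k+5}^2}\right)^{1/2}.
\end{equation}
So $b_k$ is negative exactly when the corresponding diagonal is
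timelike. The following lemma contains the cubic relation of
ref.~\cite{AGM}.

\begin{lemma}\label{kin}
Six vectors of $R^{2,3}$ which obey (\ref{gram}) cyclically are
determined up to $O(2,3)$ by $(b_0,b_1,b_2)$. These numbers satisfy
$b_jb_k\le1$ for $j\ne k$, and
\begin{equation}
b_0b_1b_2=b_0+b_1+b_2+2\mu,\qquad\mu=\pm1.
\label{mu}
\end{equation}
\end{lemma}

\begin{proof}
The vectors $X_0,\dots,X_3$ span a subspace of signature $(2,2)$, and
their Gram matrix is fixed by $b_0$. Let $M_1$ be its unit normal. The
products with these four vectors give
\begin{align*}
X_4&=X_0-b_0X_1+(1-b_0b_1)X_2+b_1X_3+\nu_4M_1,\\
X_5&=b_2X_0+(1-b_0b_2)X_1-b_0X_2+X_3+\nu_5M_1.
\end{align*}
The conditions $X_4\cdot X_4=X_5\cdot X_5=X_4\cdot X_5=0$ become
\[
\nu_4^2=2(1-b_0b_1),\qquad\nu_5^2=2(1-b_0b_2),\qquad
\nu_4\nu_5=b_1+b_2-b_0-b_0b_1b_2.
\]
They fix $(\nu_4,\nu_5)$ up to the sign of $M_1$, and their
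compatibility is (\ref{mu}). The remaining inequality follows by
relabelling.
\end{proof}

If all diagonals are spacelike, then $b_0b_1b_2\le b_0$, and so
$\mu=-1$ automatically.

\begin{theorem}\label{T3}
(a) Every alternating null hexagon in $R^{1,2}$ with $\mu=-1$ and
$b_0b_1b_2>0$ is the boundary of a complete spacelike minimal immersion
of the plane into the Poincar\'e patch of $AdS_4$. This covers every
alternating hexagon with three spacelike diagonals, and every one with
$\mu=-1$, one spacelike diagonal and two timelike diagonals.

(b) There are alternating null hexagons in $R^{1,2}$ which bound two
such surfaces with different values of $\ep$. The two surfaces are not
related by an isometry and a reparametrization.
\end{theorem}

The second family in (a) is open, and it is not empty. The cusps
\[
(0,0,0),\ (13,12,-5),\ (4,12,4),\ (9,8,1),\ (8,8,2),\ (13,12,5),
\]
with time written first, have $x_{03}^2=-16$, $x_{14}^2=40$,
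$x_{25}^2=-80$ and $(b_0,b_1,b_2)=(-5/9,\,8,\,-1)$, which obeys
(\ref{cub}).

The proof rests on the behavior of the $b_k$ for large $\ep$.

\begin{lemma}\label{far}
Let $\eta>0$. For all sufficiently large $\ep$, every symmetric
solution satisfies
\begin{equation}
|b_0|\le\eta\quad(0\le\vt\le\tfrac\pi8),\qquad
|1-b_0b_2|\le\eta\quad(\tfrac\pi8\le\vt\le\tfrac\pi4).
\label{two}
\end{equation}
At $\vt=\pi/4$ we have $b_0=b_2$ for every $\ep$, and for large $\ep$
this value lies in $(-1,-1+\eta)$.
\end{lemma}

\begin{proof}
Put $\rho=W(\ep)$, so that $W(-\ep)=-i\rho$ when $-\ep$ is approached
from $H$. The Schwarz-Christoffel map $W$ sends $H$ onto the region
which contains $W=0$ and is bounded by the half line $[\rho,\infty)$,
the segment from $\rho$ to $-i\rho$, and the half line
$-i[\rho,\infty)$. The segment is the image of $S$. It has length
$\sqrt2\rho$, and $\rho$ is a positive multiple of $\ep^{3/2}$. By
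reflection symmetry, $d$ is at least the Euclidean distance to this
segment.

Let $D\ge d_0$ and $0\le\vt\le\pi/4$, and let $z_+$ be the real point
with $W=\rho+D$. On the rays from $z_+$ in the directions $\vt_0$ and
$\vt_{-1}$ we have $d\ge\max(D,\tau)$. So Lemma \ref{ext}(iii) and
(\ref{small}) give
\[
\|X_0\|\le Ce^{-\rho\cos\vt},\qquad\|X_{-1}\|\le Ce^{-\rho\sin\vt}
\qquad\text{at }z_+.
\]
By the symmetry $J$, the same bounds hold for $X_3$ and $X_2$
respectively at $-z_+$.

We join $z_+$ to $-z_+$ in $H$ by the curve at distance $D$ from the
segment. It consists of two circular arcs of length $3\pi D/4$ and a
straight piece of length $\sqrt2\rho$. On the straight piece
$|\dot\sigma_0|=\cos(\frac\pi4-\vt)$ and
$|\dot\sigma_1|=\sin(\frac\pi4-\vt)$. The two factors in (\ref{gro})
are therefore at most
\[
C_D\,e^{\rho(\cos\vt+\sin\vt+\delta)},\qquad
C_D\,e^{\rho(2\cos\vt+\delta)},\qquad\delta=Ce^{-\gamma D}.
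\]
Now $b_0=-X_0\cdot X_3$ and
$b_0b_2-1=(X_{-1}\wedge X_0)\cdot(X_2\wedge X_3)$. Evaluating both
products at $-z_+$ we obtain
\begin{equation}
|b_0|\le C_D\,e^{-\rho(\cos\vt-\sin\vt-\delta)},\qquad
|1-b_0b_2|\le C_D\,e^{-\rho(2\sin\vt-\delta)}.
\end{equation}
We fix $D$ with $\delta<1/4$ and let $\rho\to\infty$. This proves
(\ref{two}).

Let $\vt=\pi/4$. The map $P'$ in (\ref{iso}) gives $b_0=b_2$. Its fixed
space is spanned by $Y(0)$ and the tangent to the real axis at $z=0$.
The vector $X_1+X_4$ is fixed by both $P'$ and $J$, so it is
proportional to $Y(0)$. With $f_1=-X_1\cdot Y$ we get
\begin{equation}
X_1+X_4=2f_1(0)\,Y(0),\qquad b_1=2f_1(0)^2\ge0.
\end{equation}
Hence $-X_1\cdot X_j\ge0$ for all $j$, and $f_1\ge0$ everywhere by
(\ref{pos}).

The point $z=0$ has $W=\rho(1-i)/2$ and $\sigma_1=-\rho/\sqrt2$. The
ray from it in the direction $\vt_1=3\pi/4$ is perpendicular to the
segment. At distance $D$ along this ray, (\ref{small}) and
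$Y\cdot e_1=-1/2$ give $f_1\ge\frac14e^{\rho/\sqrt2-D}$, provided $D$
was fixed large enough.

For large $\rho$ the flat disc of radius $2D$ about $z=0$ is far from
the zeros, so $u\le C$ on it by Lemma \ref{ext}(i). The Harnack
inequality for $\Delta_Wf_1=e^{2u}f_1$ gives
$f_1(0)\ge\kappa_De^{\rho/\sqrt2}$ with $\kappa_D>0$. Thus
$b_1\to\infty$, and $b_0\ne1$ because $b_0b_1\le1$. For $b_0=b_2$ the
cubic (\ref{cub}) reads $(b_0-1)(b_1(b_0+1)-2)=0$. Therefore
$b_0=2/b_1-1$, which tends to $-1$ from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given a small $\eta$, we take $\ep_*$ so large that Lemma \ref{far}
applies, and we take $\cC$ from Theorem \ref{T2}. The $b_k$ are
continuous on $\cC\times[0,\pi/4]$. Indeed, convergence in $\cB$
implies local smooth convergence, and the uniform bound of
Lemma \ref{ext}(iii) lets us pass to the limit in the Volterra
equation.

Each element of $\cC$ defines an arc $\vt\mapsto(b_0,b_2)$ in the
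plane. The arc starts on the line $b_2=1$ by Lemma \ref{odd}, and it
ends at a point $(s,s)$ of the diagonal. For $\ep=0$ it is the single
point $(1,1)$. For $\ep=\ep_*$ it starts with $|b_0|\le\eta$ and ends
with $s<-1+\eta$.

(a) Let $(q_0,q_1,q_2)$ be the invariants of the given hexagon.
Relabelling the cusps permutes them arbitrarily, so we let $q_1$ be the
largest. Equation (\ref{cub}) can be written as
\begin{equation}
(1-q_0q_2)(q_1-1)=(1-q_0)(1-q_2).
\label{fac}
\end{equation}
If all $q_k$ are positive and $q_1>1$, then $0<q_0,q_2<1$ by
Lemma \ref{kin}. If all are positive and $q_1\le1$, then (\ref{fac})
forces two of them to equal $1$. If $q_0,q_2<0$, then (\ref{fac})
excludes $q_0q_2=1$. So after relabelling there are two cases:
\[
q=(q_0,1,1)\ \text{ with }0<q_0\le1,\qquad\text{or}\qquad
q_0,q_2<1\ \text{ with }0<q_0q_2<1.
\]

In the first case we take $\eta<q_0$. As $\cC$ is connected, the value
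$b_0=q_0$ is attained at $\vt=0$, where $b_1=b_2=1$.

In the second case $q_1$ is determined by $q_0$ and $q_2$. We take
$\eta$ smaller than $|q_0|$, $|q_2|$ and $1-\sqrt{q_0q_2}$. If
$q_0=q_2$, this value of $s$ is attained on $\cC$ by connectedness.

Otherwise let $\Gamma$ be the piece of the hyperbola $b_0b_2=q_0q_2$
from $(q_0,q_2)$ to $(q_2,q_0)$. We close each arc into a loop by
running along the diagonal from $(s,s)$ to $(1,1)$, and then along
$b_2=1$ to the starting point. These two segments avoid the endpoints
of $\Gamma$.

Suppose that no arc meets either endpoint. Then the two winding numbers
of the loop about them are constant on $\cC$, and they vanish at
$\ep=0$. At $\ep=\ep_*$, however, the arc avoids $\Gamma$ by
(\ref{two}), the horizontal segment avoids $\Gamma$, and the diagonal
segment crosses it once transversally. The two winding numbers then
differ by one, which is a contradiction. So one endpoint is attained,
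and both endpoints describe the given hexagon up to relabelling.

In every case we have found a surface with the prescribed invariants.
By Lemma \ref{kin} an isometry carries its cusps to the given $X_k$.
Since $-I\cdot X_k>0$, the function $1/r=-I\cdot Y$ is positive and
tends to infinity, as noted after (\ref{pos}). So the surface lies in
the Poincar\'e patch and ends on the given hexagon.

(b) Take $\eta<1/3$ and an element of $\cC$ with $\ep=\ep_*$. On
$[\pi/8,\pi/4]$ the product $b_0b_2$ is positive, and both factors are
negative at $\pi/4$. So they are negative on the whole interval. At
$\vt=\pi/8$ both bounds in (\ref{two}) hold, which gives
$b_2\le-(1-\eta)/\eta<b_0$. At $\vt=0$ we have $b_2=1>b_0$. Hence
$b_0=b_2=s_*$ at some $\vt\in(0,\pi/8)$, and $|s_*|\le\eta$.

The endpoint value $s$ also equals $s_*$ for some element of $\cC$.
That element has $\ep<\ep_*$, because $s<-1+\eta$ whenever
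$\ep=\ep_*$. By (\ref{cub}) both surfaces have the invariants
$(s_*,\,2/(1+s_*),\,s_*)$. By Lemma \ref{kin} they have the same
boundary after an isometry. They are inequivalent, since the flat
distance between the two zeros of $(\pa^2Y\cdot\pa^2Y)\,dz^4$ is an
invariant of the surface and is proportional to $\ep^{3/2}$.

It remains to place this boundary in a Poincar\'e patch. The vector
$Z=X_0+X_2+2M_1$ satisfies $Z\cdot Z=2$, $Z\cdot X_1=0$ and
$Z\cdot X_0=Z\cdot X_2=-1$. For small $t>0$ the vector
\[
I'=X_1+tZ+\frac{t^2}{b_1-t\,Z\cdot X_4}\,X_4
\]
is null. Since $b_1>0$, its products with all six cusps are negative.
An isometry taking $I'$ to $I$ puts the hexagon in $R^{1,2}$, and it
puts both surfaces in the patch.
\end{proof}

\section{Conclusion}

We have shown that every regular solution of the reduced system in
Lorentzian $AdS_4$ ends on a closed null polygon, and that the polygon
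leaves the hyperboloid of ref.~\cite{Ry} as soon as the two polynomials
differ. For the hexagon we have proved the existence part of Dorn's
conjecture for every separation of the zeros. The missing lower bound
on the metric came from the Hopf lemma, applied to the embedding
coordinate which is odd under a reflection of the surface.

The single conformal class of hexagons in ref.~\cite{Ry} is thereby
extended to a family which contains all alternating hexagons with
spacelike diagonals. The family also contains an open set of hexagons
with two timelike diagonals. A regular real spacelike worldsheet can
therefore exist even though some of its cusps are timelike separated.
Since one hexagon can bound two surfaces with different separations of
the zeros, the cross ratios do not determine the polynomials.

Several questions remain open. We have not proved uniqueness for given
$v_\pm$, and we have not computed the areas. We have not decided which
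hexagons are spanned when $\mu=+1$, when a diagonal is null, or when
exactly one diagonal is timelike. The argument for
Theorem \ref{T3}(b) does not determine the sign of $s_*$. For eight or
more cusps our existence result holds only near the $AdS_3$ locus.

\end{document}
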